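\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\sd}{\mathbin\triangle}
\DeclareMathOperator{\capa}{cap}
\def\eps{\varepsilon}
\def\les{\lesssim}
\def\ges{\gtrsim}
\numberwithin{equation}{section}

\title[Sharp quantitative inequalities for rings]{The Carleman--Szeg\H{o} and
P\'olya--Weinstein inequalities in sharp quantitative form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among condensers $(K,\Omega)$ in $\R^n$ with $|K|$ and $|\Omega|$ prescribed,
concentric balls have the least $p$-capacity. We show, for all $n\geq2$ and
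$1<p<\infty$, that the deficit controls the squared distances of $K$ and
$\Omega$ from two balls with a common center. The exponents are optimal, and
so is the dependence on the two volumes. We obtain the same result for the
P\'olya--Weinstein inequality on the torsional rigidity of sets with holes,
where Amato and Barbato had proved a cubic estimate in the plane. The main
tool is an estimate along rays, which transfers the asymmetry from one level
set to another without moving the center.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $1<p<\infty$. By a condenser we mean a pair $(K,\Omega)$,
where $\Omega\subset\R^n$ is open with finite measure and $K\subset\Omega$ is
compact with positive measure. Its $p$-capacity is
\[
 \capa_p(K,\Omega)=\inf\left\{\int_\Omega|\nabla v|^p\,dx:\
 v\in C_c^\infty(\Omega),\ v\geq1\text{ on }K\right\}.
\]
Define $r<R$ by $|K|=|B_r|$ and $|\Omega|=|B_R|$. The inequality
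$\capa_p(K,\Omega)\geq\capa_p(\overline B_r,B_R)$ goes back, for $p=2$, to
Carleman \cite{Car} in the plane and to Szeg\H{o} \cite{Sze} in space; see
also \cite{PS}. We ask how far $(K,\Omega)$ can be from a pair of concentric
balls, in terms of the deficit
\[
 \delta_p(K,\Omega)=\frac{\capa_p(K,\Omega)}{\capa_p(\overline B_r,B_R)}-1.
\]
If $B_E(a)$ is the ball with center $a$ and volume $|E|$, we set
\[
 \A(E,a)=\frac{|E\sd B_E(a)|}{|E|},\qquad \A(E)=\min_{a\in\R^n}\A(E,a),
\]
so that $\A(E)$ is the Fraenkel asymmetry of $E$.

Earlier work on this question has mostly dealt with the inner set. Lower
bounds for capacities by $\A(K)^2$ were proved in the plane by Hall, Hayman
and Weitsman \cite{HHW}, who conjectured them in higher dimensions, and by
Hansen and Nadirashvili \cite{HN}. Bhattacharya and Weitsman \cite{BW}
treated the $p$-capacity of plane condensers with a fixed ratio of areas. In
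higher dimensions a nonsharp exponent was obtained in \cite{FMP2}. De
Philippis, Marini and Mukoseeva \cite{DMM} reached the exponent $2$ when
$p=2$ and $\Omega$ is either $\R^n$ or a ball, and Mukoseeva \cite{Muk} when
$1<p<n$ and $\Omega=\R^n$. These two proofs rely on free boundary regularity
and on compactness. To our knowledge, no sharp estimate was available for the
distance of an arbitrary condenser from a concentric one.

The two sets cannot play the same role when $R/r$ is large, since the energy
is in general not evenly spread over the scales between $r$ and $R$. We
therefore introduce
\begin{equation}\label{eq:theta}
 \gamma=\frac{p-n}{p-1},\qquad M=\int_r^R\lambda^{\gamma-1}\,d\lambda,\qquad
 \theta(\lambda)=\min\left\{1,\frac{\lambda^\gamma}{M}\right\}.
\end{equation}
With $\omega_n=|B_1|$ one has $\capa_p(\overline B_r,B_R)=n\omega_nM^{1-p}$.
Up to constants, $\theta(\lambda)$ is the fraction of this energy which is
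stored at distance comparable to $\lambda$ from the center. Our main result is
the following.

\begin{theorem}\label{thm:cap}
For $n\geq2$ and $1<p<\infty$ there exists $c=c(n,p)>0$ such that, for all
condensers $(K,\Omega)$ in $\R^n$,
\begin{equation}\label{eq:main-cap}
 \delta_p(K,\Omega)\geq c\inf_{a\in\R^n}
 \Bigl\{\theta(r)\,\A(K,a)^2+\theta(R)\,\A(\Omega,a)^2\Bigr\}.
\end{equation}
\end{theorem}

No regularity, boundedness or topological assumption is made on $\Omega$.
Neither exponent can be lowered, and for all $r<R$ the two weights are optimal
up to factors depending on $n$ and $p$; see Proposition~\ref{prop:sharp}. For
$p<n$, the choice $\Omega=B_R$ with $R\to\infty$ gives back the inequalities
of \cite{DMM,Muk} for the capacity in $\R^n$. For $p=n$, in terms of the
conformal modulus $\operatorname{mod}=(n\omega_n/\capa_n)^{1/(n-1)}$,
inequality \eqref{eq:main-cap} yields
\[
 \log\frac Rr-\operatorname{mod}(K,\Omega)\geq
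 c\min\Bigl\{1,\log\frac Rr\Bigr\}
 \inf_{a\in\R^n}\bigl\{\A(K,a)^2+\A(\Omega,a)^2\bigr\}.
\]

For thin condensers the deficit also sees the variations in the width of the
gap. These have to be measured against $|\Omega\setminus K|$ rather than
$|\Omega|$. Let
\[
 \Lambda_a(x)=x+(R-r)\frac{x-a}{\max\{|x-a|,r\}}.
\]
This map sends $B_r(a)$ onto $B_R(a)$ and moves no point by more than $R-r$.

\begin{theorem}\label{thm:thin}
There exists $c=c(n,p)>0$ such that, for all condensers with $R\leq2r$,
\[
 \delta_p(K,\Omega)\geq c\inf_{a\in\R^n}\left\{\A(K,a)^2+\A(\Omega,a)^2+
 \min\Bigl\{1,\frac{|\Omega\sd\Lambda_a(K)|}{|\Omega\setminus K|}\Bigr\}^2
 \right\}.
\]
\end{theorem}

Concentric balls also solve the torsion problem for beams with holes. Let
$G\subset\R^n$ be open and let $S\subset G$ be measurable, with $|S|=|B_r|$,
$|G|=|B_R|$ and $0<r<R<\infty$. Put
\begin{equation}\label{eq:def-T}
 T(G,S)=\max\left\{2\int_Gv\,dx-\int_G|\nabla v|^2\,dx:\
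 v\in H^1_0(G),\ \nabla v=0\text{ a.e. in }S\right\}.
\end{equation}
If $n=2$ and $S$ consists of finitely many smooth holes in a simply connected
$G$, this is the torsional rigidity of the cross-section $G\setminus S$.
P\'olya and Weinstein \cite{PW} showed that $T(G,S)\leq T(B_R,B_r)$; see
\cite{Buo} for higher dimensions. The stability of this inequality was studied
by Amato and Barbato \cite{AB}. For plane Lipschitz sets with
$|S|\leq\frac23|G|$ they proved
\[
 T(B_R,B_r)-T(G,S)\geq c\bigl(|G|^2\A(G)^3+|S|^2\A(S)^3\bigr).
\]
They also bounded the distance of $G\setminus S$ from an annulus by an
unspecified power of the deficit. We obtain the sharp form of both statements.

\begin{theorem}\label{thm:torsion}
For $n\geq2$ there exists $c=c(n)>0$ such that, for all $G$ and $S$ as above,
\begin{equation}\label{eq:main-torsion}
 \delta_T(G,S):=1-\frac{T(G,S)}{T(B_R,B_r)}\geq c\inf_{a\in\R^n}
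 \left\{\Bigl(\frac rR\Bigr)^{n+2}\A(S,a)^2+\A(G,a)^2\right\}.
\end{equation}
\end{theorem}

Here too the exponents and the weights are optimal. Since $n+2\leq2n$, it
follows that $G\setminus S$ differs from some annulus
$B_R(a)\setminus B_r(a)$ by a set of measure at most
$C(n)|G|\sqrt{\delta_T(G,S)}$.

Knowing the right weights allows one to pass to degenerate limits. As an
illustration we let $K$ shrink to a point. This gives a quantitative version
of the classical bound $r_\Omega(x)\leq R$ for the harmonic radius
$r_\Omega(x)$, see \cite{BF}. The definition is recalled in
Section~\ref{sec:radius}.

\begin{corollary}\label{cor:radius}
There exists $c=c(n)>0$ such that, if $\Omega\subset\R^n$ is a bounded domain
with $|\Omega|=|B_R|$ and $x\in\Omega$, then
\[
 1-\frac{r_\Omega(x)}R\geq c\,\A(\Omega,x)^2.
\]
\end{corollary}

The only stability result that we use is the quantitative isoperimetric
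inequality of \cite{FMP}. Its constant is explicit by \cite{FiMP}, so all our
constants could be made explicit as well.

\subsection*{Strategy of the proof}

We label the level sets $E_\lambda$ of a nearly optimal function $u$ by the
radius $\lambda$ of the ball with the same volume. The deficit is then a sum
of nonnegative terms (Lemmas~\ref{lem:split-cap} and~\ref{lem:split-T}). One
of them collects the isoperimetric defects of the $E_\lambda$. Another
measures how far $|\nabla u|$ is from the slope of the radial solution. The
first term shows that some level set is close to a ball, and the problem is to
reach from there the extreme level sets $K$ and $\Omega$. The argument of
\cite{HN}, used in \cite{AB}, only looks at levels which are close in measure
to the extreme ones, and this costs one power of the asymmetry.

Guerra, Machado and Ramos \cite{GMR} discovered, for the Faber--Krahn
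inequality, that this loss can be avoided by using the gradient term to
control how the asymmetry changes with $\lambda$. We take this idea, and the
parametrization by the radius, from their work. They implement it by
differentiating the asymmetry, which calls for the strong isoperimetric
inequality of Fusco and Julin \cite{FJ} and for a reduction to bounded sets.
Since we have to compare centers, uniformly in $R/r$, we proceed differently
and compare two level sets directly.

Suppose that a function $\varphi$ grows from $0$ on $E_\alpha$ to
$\beta-\alpha$ outside $E_\beta$. If $|\nabla\varphi|\leq1$, then $E_\alpha$
stays inside $E_\beta$ when it is pushed radially by $\beta-\alpha$, from any
center. In general, the volume which leaves $E_\beta$ is bounded by a multiple
of $\int(|\nabla\varphi|-1)_+$ (Lemma~\ref{lem:rays}). The volumes of the
level sets are known, so this approximate inclusion controls the whole
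symmetric difference with a ball. It works inwards as well as outwards, and it
keeps the center fixed (Proposition~\ref{prop:layer}). We apply it on layers
with $\beta\leq2\alpha$. The displacements of the centers from one layer to
the next then form a geometric series.

\subsection*{Organization of the paper}
In Section~\ref{sec:prelim} we set up the level sets and derive exact formulas
for the two deficits. Section~\ref{sec:layer} contains the transfer estimate.
It is applied to condensers in Section~\ref{sec:cap} and to the torsion
problem in Section~\ref{sec:torsion}. The examples showing optimality are
built in Section~\ref{sec:sharp}.

\section{Preliminaries and notation}\label{sec:prelim}

The notation $X\les Y$ means $X\leq CY$, where $C$ depends only on $n$ and, in
statements about capacity, on $p$. We use $X\asymp Y$ when both $X\les Y$ and
$Y\les X$ hold. Inclusions between sets are understood up to null sets. The
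perimeter of $E$ is $P(E)$, and $P_\lambda=n\omega_n\lambda^{n-1}$.

The quantitative isoperimetric inequality \cite{FMP,FiMP} states that, for
every measurable $E$ with $|E|=\omega_n\lambda^n>0$,
\begin{equation}\label{eq:FMP}
 \A(E)^2\leq C(n)\left(\frac{P(E)}{P_\lambda}-1\right).
\end{equation}
We also use the elementary estimate
\begin{equation}\label{eq:balls}
 |B_\lambda(a)\sd B_\lambda(b)|\asymp
 \lambda^n\min\Bigl\{1,\frac{|a-b|}\lambda\Bigr\}.
\end{equation}

\subsection{Level sets in radius coordinates}\label{sec:levels}

Let $\Omega$ be open with $|\Omega|=\omega_nR^n$, and let
$u\in W^{1,1}(\R^n)$ be nonnegative and vanish outside $\Omega$. For $t\geq0$
and $0<\lambda\leq R$ define
\[
 m(t)=|\{u>t\}|=\omega_n\rho(t)^n,\qquad
 u^*(\lambda)=\min\{t\geq0:\rho(t)\leq\lambda\},\qquad
 D(t)=\frac{P(\{u>t\})}{P_{\rho(t)}}-1,
\]
with $D(t)=0$ if $m(t)=0$. By the isoperimetric inequality, $D\geq0$.

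Our functions have level sets of positive measure, which we sort by a
standard device (see \cite{Ryff}). Fix a measurable $\xi:\Omega\to\R$ whose
level sets are null, and define $\sigma:\Omega\to[0,R]$ by
\[
 \omega_n\sigma(x)^n=m(u(x))+
 |\{y\in\Omega:u(y)=u(x),\ \xi(y)<\xi(x)\}|.
\]
Order $\Omega$ first by decreasing $u$ and then by increasing $\xi$. The
right-hand side is the measure of the set of points which precede $x$. Since
ties are null, $\omega_n\sigma^n$ is uniformly distributed on $(0,|\Omega|)$.
Hence the nested sets $E_\lambda=\{x\in\Omega:\sigma(x)<\lambda\}$ satisfy
\begin{equation}\label{eq:push}
 |E_\lambda|=\omega_n\lambda^n,\qquad
 \int_\Omega g(\sigma)\,dx=\int_0^Rg(\lambda)P_\lambda\,d\lambda
\end{equation}
for every Borel $g\geq0$. From
$m(u(x))\leq\omega_n\sigma(x)^n\leq|\Omega\cap\{u\geq u(x)\}|$ we get
\begin{equation}\label{eq:sandwich}
 \{u>t\}=E_{\rho(t)},\qquad
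 \{u>u^*(\lambda)\}\subset E_\lambda\subset\{u\geq u^*(\lambda)\}.
\end{equation}

At most countably many level sets of $u$ have positive measure, and
$\nabla u=0$ a.e.\ on each of them. Thus $\sigma=\rho(u)$ a.e.\ in
$\{\nabla u\neq0\}$, and the coarea formula reads
\begin{equation}\label{eq:coarea}
 \int_\Omega g(\sigma)|\nabla u|\,dx
 =\int_0^\infty g(\rho(t))P_{\rho(t)}(1+D(t))\,dt .
\end{equation}
By \eqref{eq:sandwich}, the same formula holds with $E_\beta\setminus E_\alpha$
in place of $\Omega$ and $(u^*(\beta),u^*(\alpha))$ in place of $(0,\infty)$.
On this interval $\alpha\leq\rho(t)\leq\beta$.

Finally, we write
\[
 q(\lambda,a)=|E_\lambda\sd B_\lambda(a)|
 =2|E_\lambda\setminus B_\lambda(a)|=2|B_\lambda(a)\setminus E_\lambda|.
\]
Both families of sets are nested, so
\begin{equation}\label{eq:q-lip}
 |q(\beta,a)-q(\alpha,a)|\leq2\omega_n|\beta^n-\alpha^n|.
\end{equation}

\subsection{Exact splittings of the two deficits}

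Let $Y(z)=z^p-pz+p-1$ for $z\geq0$. This function is strictly convex, with
$Y(1)=Y'(1)=0$ and $Y''(1)>0$. Therefore $Y\geq0$ and
\begin{equation}\label{eq:Y}
 |z-1|\les\sqrt{Y(z)}+Y(z).
\end{equation}

\begin{lemma}\label{lem:split-cap}
Let $(K,\Omega)$ be a condenser, and let $u$ be Lipschitz with compact support
in $\Omega$, with $0\leq u\leq M$ and $u=M$ on $K$. Take
$\xi(x)=e^{x_1}(1-2\cdot\mathbf 1_K(x))$ and $w(\lambda)=\lambda^{\gamma-1}$.
Then $E_r=K$, $E_R=\Omega$, and
\begin{equation}\label{eq:split-cap}
 \int_\Omega|\nabla u|^p\,dx-n\omega_nM
 =\int_{\Omega\setminus K}w(\sigma)^p\,
 Y\Bigl(\frac{|\nabla u|}{w(\sigma)}\Bigr)dx+pn\omega_n\int_0^MD(t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
With this choice of $\xi$, the points of $K$ precede all other points, so
$E_r=K$. We have $w(\lambda)^{p-1}P_\lambda=n\omega_n$, and $\nabla u=0$ a.e.\
in $K$. Hence \eqref{eq:push} and \eqref{eq:coarea} give
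\[
 \int_{\Omega\setminus K}w(\sigma)^p\,dx=n\omega_nM,\qquad
 \int_{\Omega\setminus K}w(\sigma)^{p-1}|\nabla u|\,dx
 =n\omega_n\int_0^M(1+D)\,dt .
\]
Inserting these in
$w^pY(|\nabla u|/w)=|\nabla u|^p-pw^{p-1}|\nabla u|+(p-1)w^p$ proves
\eqref{eq:split-cap}.
\end{proof}

In \eqref{eq:def-T} we maximize a strictly concave functional over a closed
subspace of $H^1_0(G)$. By the Poincar\'e inequality there is a unique
maximizer $u$. Comparing it with $|u|$ and with its multiples, we see that
$u\geq0$ and $T(G,S)=\int u$. Also $u\in W^{1,1}(\R^n)$, because $|G|<\infty$.
Set
\[
 T_0=\int_{B_R\setminus B_r}\frac{|x|^2}{n^2}\,dx
 =\frac{\omega_n(R^{n+2}-r^{n+2})}{n(n+2)}.
\]

\begin{lemma}\label{lem:split-T}
Let $u$ be the maximizer in \eqref{eq:def-T}. Take $\Omega=G$, $\xi(x)=x_1$
and $w(\lambda)=\lambda/n$. Then
\begin{equation}\label{eq:split-T}
 T_0-T(G,S)=\int_{G\setminus S}\bigl(|\nabla u|-w(\sigma)\bigr)^2dx
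 +\frac1{n^2}\int_{S\sd E_r}|\sigma^2-r^2|\,dx+2\int_0^\infty mD\,dt .
\end{equation}
Moreover $T(B_R,B_r)=T_0$.
\end{lemma}

\begin{proof}
Since $w(\rho(t))P_{\rho(t)}=m(t)$, formula \eqref{eq:coarea} gives
$\int w(\sigma)|\nabla u|=\int u+\int mD\,dt$. Using $\nabla u=0$ in $S$, we
obtain
\[
 T(G,S)=\int_{G\setminus S}w(\sigma)^2\,dx
 -\int_{G\setminus S}\bigl(|\nabla u|-w(\sigma)\bigr)^2dx
 -2\int_0^\infty mD\,dt .
\]
By \eqref{eq:push}, $T_0=\int_{G\setminus E_r}w(\sigma)^2$. As
$|S\setminus E_r|=|E_r\setminus S|$,
\[
 T_0-\int_{G\setminus S}w(\sigma)^2\,dx
 =\int_{S\setminus E_r}\frac{\sigma^2-r^2}{n^2}\,dx
 +\int_{E_r\setminus S}\frac{r^2-\sigma^2}{n^2}\,dx .
\]
This proves \eqref{eq:split-T}, and in particular $T(G,S)\leq T_0$. For
concentric balls the value $T_0$ is achieved by
$(R^2-\max\{|x|,r\}^2)_+/(2n)$.
\end{proof}

\section{Transfer of the asymmetry between level sets}\label{sec:layer}

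\subsection{An estimate along rays}

Let $0<\alpha<\beta\leq2\alpha$, $h=\beta-\alpha$ and $a\in\R^n$. The map
\begin{equation}\label{eq:Lambda}
 \Lambda(x)=x+h\,\frac{x-a}{\max\{|x-a|,\alpha\}}
\end{equation}
is a bi-Lipschitz homeomorphism of $\R^n$, with
$\Lambda(B_\alpha(a))=B_\beta(a)$. Its Jacobian $J$ equals $(\beta/\alpha)^n$
in $B_\alpha(a)$ and $(1+h/|x-a|)^{n-1}$ outside. In particular
\begin{equation}\label{eq:J}
 1\leq J\leq(\beta/\alpha)^n\leq2^n .
\end{equation}

\begin{lemma}\label{lem:rays}
If $\varphi\in W^{1,1}_{\rm loc}(\R^n)$ and $0\leq\varphi\leq h$, then
\[
 \bigl|\Lambda(\{\varphi=0\})\cap\{\varphi=h\}\bigr|
 \leq2^n\int_{\R^n}(|\nabla\varphi|-1)_+\,dx .
\]
\end{lemma}

\begin{proof}
We may take $a=0$. Then $\Lambda(\tau\nu)=s(\tau)\nu$ for unit vectors $\nu$,
where $s$ is bi-Lipschitz and $\tau<s(\tau)\leq\tau+h$. For a.e.\ $\nu$, the
function $\tau\mapsto\varphi(\tau\nu)$ has a locally absolutely continuous
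representative $g$ on $(0,\infty)$, with
$|g'(\tau)|\leq|\nabla\varphi(\tau\nu)|$ a.e. Fix such a $\nu$ and let
\[
 Z=\{\tau>0:\ g(\tau)=0,\ g(s(\tau))=h\}.
\]
Let $(b_i,c_i)$ be those connected components of $\{0<g<h\}$ for which
$b_i>0$, $c_i-b_i\leq h$, $g(b_i)=0$ and $g(c_i)=h$. They are disjoint and at
most countably many.

Take $\tau\in Z$. Let $c$ be the first point after $\tau$ where $g=h$, and let
$b$ be the last point before $c$ where $g=0$. Then
$\tau\leq b<c\leq\tau+h$. So $(b,c)$ is one of the intervals $(b_i,c_i)$, and
$\tau\in[c_i-h,b_i]$. The length of $[c_i-h,b_i]$ is
$h-(c_i-b_i)=\int_{b_i}^{c_i}(g'-1)\,d\tau$. Therefore
\[
 \int_Z\tau^{n-1}\,d\tau\leq\sum_ib_i^{n-1}\int_{b_i}^{c_i}(g'-1)\,d\tau
 \leq\int_0^\infty(|\nabla\varphi(\tau\nu)|-1)_+\,\tau^{n-1}\,d\tau .
\]
Integration in $\nu$ bounds the measure of
$\{\varphi=0\}\cap\Lambda^{-1}(\{\varphi=h\})$ by
$\int(|\nabla\varphi|-1)_+$. We conclude by \eqref{eq:J}.
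\end{proof}

\subsection{The estimate on a single layer}

In the rest of this section $u$ is as in Section~\ref{sec:levels}, and $w$ is
any positive continuous function on $(0,R]$. The constants depend only on $n$.
For $0<\alpha<\beta\leq\min\{2\alpha,R\}$ we consider the layer
$L=E_\beta\setminus E_\alpha$, of volume $V=\omega_n(\beta^n-\alpha^n)$. Its
gradient error and its isoperimetric error are
\begin{equation}\label{eq:errors}
 e_G=\int_L\left|\frac{|\nabla u|}{w(\sigma)}-1\right|dx,\qquad
 e_I=\int_{u^*(\beta)}^{u^*(\alpha)}\frac{P_{\rho(t)}D(t)}{w(\rho(t))}\,dt .
\end{equation}
Their sum is denoted by $e=e(\alpha,\beta)$. It does not increase when
$[\alpha,\beta]$ is replaced by a subinterval. We also put
\[
 H=\int_{u^*(\beta)}^{u^*(\alpha)}\frac{dt}{w(\rho(t))}.
\]

\begin{proposition}\label{prop:layer}
For every $a\in\R^n$,
\begin{equation}\label{eq:transfer}
 q(\beta,a)\leq2^nq(\alpha,a)+Ce,\qquad q(\alpha,a)\leq q(\beta,a)+Ce .
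\end{equation}
If $e\leq2^{-n}V$, then also $H\geq h/2$ and, with $\Lambda$ as in
\eqref{eq:Lambda},
\begin{equation}\label{eq:gap}
 |E_\beta\sd\Lambda(E_\alpha)|\leq Ce+V\,\frac{q(\alpha,a)}{|B_\alpha|}.
\end{equation}
\end{proposition}

\begin{proof}
If $e>2^{-n}V$, then \eqref{eq:transfer} follows from \eqref{eq:q-lip}. We
thus assume $e\leq2^{-n}V$.

\emph{Step 1: the width of the layer.} By \eqref{eq:push} and the coarea
formula on $L$,
\[
 \int_L\frac{dx}{P_\sigma}=h,\qquad
 \int_L\frac{|\nabla u|}{w(\sigma)}\frac{dx}{P_\sigma}
 =H+\int_{u^*(\beta)}^{u^*(\alpha)}\frac{D(t)}{w(\rho(t))}\,dt .
\]
Here $P_\sigma\geq P_\alpha$ and $P_{\rho(t)}\geq P_\alpha$. Moreover
$V\leq2^{n-1}P_\alpha h$. Subtracting the two identities, we find
\begin{equation}\label{eq:width}
 |H-h|\leq\frac e{P_\alpha}\leq\frac h2 .
\end{equation}

\emph{Step 2: an approximate inclusion.} Define
\[
 \varphi(x)=\frac hH\int_{u^*(\beta)}^{u^*(\alpha)}
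 \frac{\mathbf 1_{\{t>u(x)\}}}{w(\rho(t))}\,dt .
\]
This is a Lipschitz function of $u$, with values in $[0,h]$. By
\eqref{eq:sandwich}, $\varphi=0$ in $E_\alpha$ and $\varphi=h$ in
$\R^n\setminus E_\beta$. By the chain rule, $\nabla\varphi=0$ a.e.\ outside
$L$, and $|\nabla\varphi|=\frac hH|\nabla u|/w(\sigma)$ a.e.\ in $L$. Using
\eqref{eq:width}, we get in $L$
\[
 (|\nabla\varphi|-1)_+
 \leq\frac hH\left|\frac{|\nabla u|}{w(\sigma)}-1\right|+\frac{|H-h|}H
 \leq2\left|\frac{|\nabla u|}{w(\sigma)}-1\right|+\frac{2e}{P_\alpha h}.
\]
The integral over $L$ of the right-hand side is at most $2e_G+2^ne$. Thus
Lemma~\ref{lem:rays} gives
\begin{equation}\label{eq:inclusion}
 |\Lambda(E_\alpha)\setminus E_\beta|\leq2^{2n+1}e .
\end{equation}

\emph{Step 3: use of the volumes.} All balls below are centered at $a$. Since
$\Lambda(B_\alpha)=B_\beta$, \eqref{eq:J} and \eqref{eq:inclusion} imply
\begin{align*}
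 |B_\beta\setminus E_\beta|&\leq|\Lambda(B_\alpha\setminus E_\alpha)|
 +|\Lambda(E_\alpha)\setminus E_\beta|
 \leq2^n|B_\alpha\setminus E_\alpha|+Ce,\\
 |E_\alpha\setminus B_\alpha|&\leq|\Lambda(E_\alpha)\setminus B_\beta|
 \leq|E_\beta\setminus B_\beta|+Ce .
\end{align*}
Multiplying by $2$ gives \eqref{eq:transfer}. Next,
\[
 |E_\beta|-|\Lambda(E_\alpha)|
 =\int_{E_\alpha}\Bigl(\frac{\beta^n}{\alpha^n}-J\Bigr)dx
 \leq\Bigl(\frac{\beta^n}{\alpha^n}-1\Bigr)|E_\alpha\setminus B_\alpha|
 =V\,\frac{q(\alpha,a)}{2|B_\alpha|}.
\]
Adding $2|\Lambda(E_\alpha)\setminus E_\beta|$ to the left-hand side produces
$|E_\beta\sd\Lambda(E_\alpha)|$, and \eqref{eq:gap} follows from
\eqref{eq:inclusion}.
\end{proof}

\subsection{Choice of the centers}

So far the point $a$ was arbitrary. We now select it by means of
\eqref{eq:FMP}. The relevant quantity is
\[
 \eta=\eta(\alpha,\beta)=\min\left\{1,\ \frac{e_G}V+\sqrt{\frac{e_I}V}\right\}.
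\]
Observe that $e\leq\eta V$ whenever $\eta<1$.

\begin{lemma}\label{lem:center}
There is $a\in\R^n$ such that $q(\lambda,a)\les\alpha^n\eta$ for all
$\lambda\in[\alpha,\beta]$.
\end{lemma}

\begin{proof}
If $\eta>2^{-n}$ any point will do, since $q(\lambda,a)\leq2\omega_n\beta^n$.
Otherwise $e\leq2^{-n}V$, and so $H\geq h/2$. The average of $D$ over
$(u^*(\beta),u^*(\alpha))$, with respect to $dt/w(\rho(t))$, is at most
$e_I/(P_\alpha H)$. Hence there is a level $t$ in this interval with
\[
 D(t)\leq\frac{2e_I}{P_\alpha h}\leq\frac{2^ne_I}V\leq2^n\eta^2 .
\]
By \eqref{eq:FMP} and \eqref{eq:sandwich},
$q(\rho(t),a)\les\alpha^n\eta$ for some $a$. For $\lambda\neq\rho(t)$ we apply
\eqref{eq:transfer} to the layer between $\lambda$ and $\rho(t)$. The error of
this layer is at most $e(\alpha,\beta)\leq\eta V\les\alpha^n\eta$.
\end{proof}

Given $0<r<R$, we cut $[r,R]$ at the radii
\begin{equation}\label{eq:radii}
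 r_j=r\,(R/r)^{j/N},\qquad j=0,\dots,N,\qquad N=\lceil\log_2(R/r)\rceil .
\end{equation}
The ratio $r_j/r_{j-1}$ does not depend on $j$ and is at most $2$. If
$N\geq2$, that is if $R>2r$, it is at least $\sqrt2$.

\begin{lemma}\label{lem:chain}
There is $c_0=c_0(n)>0$ with the following property. Suppose that
$\eta(r_{j-1},r_j)\leq\eps_j$ for $j=1,\dots,N$. Then there are points
$a_1,a_N$ with
\begin{equation}\label{eq:ends}
 q(r,a_1)\les r^n\eps_1,\qquad q(R,a_N)\les R^n\eps_N .
\end{equation}
If in addition $\max_j\eps_j\leq c_0$, they satisfy
$|a_1-a_N|\les\sum_{j=1}^Nr_j\eps_j$.
\end{lemma}

\begin{proof}
Let $a_j$ be the point given by Lemma~\ref{lem:center} for $[r_{j-1},r_j]$.
Then \eqref{eq:ends} holds. For $j<N$, the set $E_{r_j}$ is close to two
balls, whence
\[
 |B_{r_j}(a_j)\sd B_{r_j}(a_{j+1})|\leq q(r_j,a_j)+q(r_j,a_{j+1})
 \les r_j^n(\eps_j+\eps_{j+1}).
\]
If $c_0$ is small enough, \eqref{eq:balls} gives
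$|a_j-a_{j+1}|\les r_j(\eps_j+\eps_{j+1})$. It remains to sum over $j$.
\end{proof}

\section{Quantitative inequality for condensers}\label{sec:cap}

\subsection{The errors on each layer}

Let $(K,\Omega)$ be a condenser and let $\delta>\delta_p(K,\Omega)$. It is
enough to prove Theorems~\ref{thm:cap} and~\ref{thm:thin} with $\delta$ in
place of $\delta_p(K,\Omega)$. Choose $v$ admissible for $\capa_p(K,\Omega)$,
with $\int|\nabla v|^p\leq(1+\delta)n\omega_nM^{1-p}$, and set
$u=M\min\{v_+,1\}$. We take $\xi$ and $w$ as in Lemma~\ref{lem:split-cap}. By
\eqref{eq:split-cap},
\begin{equation}\label{eq:budget}
 \int_{\Omega\setminus K}w(\sigma)^p\,
 Y\Bigl(\frac{|\nabla u|}{w(\sigma)}\Bigr)dx+\int_0^MD(t)\,dt\les\delta M .
\end{equation}

With the radii \eqref{eq:radii}, let
$M_j=\int_{r_{j-1}}^{r_j}w(\lambda)\,d\lambda$. Then
\begin{equation}\label{eq:Mj}
 M_j=\Bigl(\frac{r_j}R\Bigr)^\gamma M_N,\qquad
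 \frac{M_1}M\asymp\theta(r),\qquad\frac{M_N}M\asymp\theta(R).
\end{equation}
The first relation follows by scaling. For the other two, if $N=1$ we have
$M_1=M\les r^\gamma\asymp R^\gamma$. If $N\geq2$ we have
$r_j^\gamma\asymp M_j\leq M$.

\begin{lemma}\label{lem:errors-cap}
There is $C_1=C_1(n,p)$ such that, for $j=1,\dots,N$,
\[
 \eta(r_{j-1},r_j)\leq\eps_j:=C_1\sqrt{\delta M/M_j}.
\]
\end{lemma}

\begin{proof}
Let $L$, $V$, $e_G$, $e_I$ refer to the layer $[r_{j-1},r_j]$. On this
interval $w\asymp w_j:=w(r_j)$, and $V\asymp r_j^{n-1}(r_j-r_{j-1})$. Thus
\[
 w_j^pV\asymp M_j,\qquad w_jV\asymp r_j^{n-1}M_j .
\]
Now \eqref{eq:budget} yields
\[
 \frac1V\int_LY\Bigl(\frac{|\nabla u|}{w(\sigma)}\Bigr)dx
 \les\frac{\delta M}{M_j},\qquad
 \frac{e_I}V\les\frac{r_j^{n-1}}{w_jV}\int_0^MD\,dt\les\frac{\delta M}{M_j}.
\]
By \eqref{eq:Y} and the Cauchy--Schwarz inequality, the first bound gives
$e_G/V\les\sqrt{\delta M/M_j}+\delta M/M_j$. This proves the claim when
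$\delta M\leq M_j$. In the opposite case it holds because $\eta\leq1$.
\end{proof}

\subsection{The common center}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Recall that $E_r=K$ and $E_R=\Omega$. In view of \eqref{eq:Mj}, we have to
find a single point $a$ with
\begin{equation}\label{eq:goal}
 q(r,a)\les r^n\eps_1,\qquad q(R,a)\les R^n\eps_N .
\end{equation}
Let $a_1,a_N$ be given by Lemma~\ref{lem:chain}. If $\eps_N>c_0$, the second
bound holds for every $a$, and we take $a=a_1$. If $\eps_1>c_0$, we take
$a=a_N$ for the same reason.

In the remaining case $\max_j\eps_j\leq c_0$, because
$\eps_j=(r_j/R)^{-\gamma/2}\eps_N$ is monotone in $j$. Since $\gamma<1$,
Lemma~\ref{lem:chain} gives
\[
 |a_1-a_N|\les R\eps_N\sum_{j=1}^N\Bigl(\frac{r_j}R\Bigr)^{1-\gamma/2}
 \les R\eps_N .
\]
By \eqref{eq:balls} and \eqref{eq:ends}, $q(R,a_1)\les R^n\eps_N$. Hence
\eqref{eq:goal} holds with $a=a_1$.
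\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Here $N=1$, so $\eta(r,R)\leq C_1\sqrt\delta$. The expression to be estimated
is at most $9$, so we may assume $C_1\sqrt\delta\leq2^{-n}$. Then
\[
 e(r,R)\leq C_1\sqrt\delta\,|\Omega\setminus K|\leq2^{-n}|\Omega\setminus K|.
\]
Lemma~\ref{lem:center} provides $a$ with
$\A(K,a)+\A(\Omega,a)\les\sqrt\delta$. For this point \eqref{eq:gap} gives
$|\Omega\sd\Lambda_a(K)|\les\sqrt\delta\,|\Omega\setminus K|$.
\end{proof}

\subsection{The harmonic radius}\label{sec:radius}

Let $\Gamma(\lambda)=\int_\lambda^1\tau^{1-n}\,d\tau$. Given a bounded domain
$\Omega$ and $x\in\Omega$, let $f$ be the harmonic function in $\Omega$ which
has the boundary values of $\Gamma(|\cdot-x|)$, in the $H^1$ sense. It is
bounded, and $g=\Gamma(|\cdot-x|)-f$ is the Green function of $\Omega$, with
flux $n\omega_n$. The harmonic radius is defined by
$\Gamma(r_\Omega(x))=f(x)$.

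\begin{proof}[Proof of Corollary~\ref{cor:radius}]
We take $p=2$, so $\gamma=2-n\leq0$, and we let $t\to\infty$. For large $t$
the set $K_t=\{g\geq t\}$ is a compact neighborhood of $x$. Since $f$ is
continuous at $x$, it lies between two balls centered at $x$ whose radii
$\lambda$ satisfy $\Gamma(\lambda)=t+f(x)+o(1)$. The same relation then holds
for the radius $r_t$ defined by $|K_t|=|B_{r_t}|$. For the condenser
$(K_t,\Omega)$ we thus have
\[
 M=\Gamma(r_t)-\Gamma(R)=t+\kappa+o(1),\qquad
 \kappa=\Gamma(r_\Omega(x))-\Gamma(R).
\]
Its capacitary potential is $\min\{g,t\}/t$, so
$\capa_2(K_t,\Omega)=n\omega_n/t$. Therefore
$\delta_2(K_t,\Omega)=M/t-1=(\kappa+o(1))/t$. In particular $\kappa\geq0$,
that is, $r_\Omega(x)\leq R$.

For large $t$ we have $\theta(r_t)\geq\theta(R)=R^{2-n}/M$. By
Theorem~\ref{thm:cap} there are points $a_t$ with
\[
 \A(K_t,a_t)^2+\A(\Omega,a_t)^2\leq CR^{n-2}\kappa+o(1).
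\]
As $\A(\Omega,x)\leq2$, we may assume that $1-r_\Omega(x)/R$ is smaller than a
dimensional constant. Then $R^{n-2}\kappa\les1-r_\Omega(x)/R$, and the
right-hand side is less than $1$ for large $t$. So $B_{r_t}(a_t)$ meets $K_t$,
which forces $a_t\to x$. Passing to the limit, we get
$\A(\Omega,x)^2\les1-r_\Omega(x)/R$.
\end{proof}

\section{Quantitative torsion inequality for sets with holes}
\label{sec:torsion}

We work in the setting of Lemma~\ref{lem:split-T}. We write
$\delta=\delta_T(G,S)\in[0,1]$ and $\T=T_0-T(G,S)=\delta T_0$. Each of the
three terms in \eqref{eq:split-T} is at most $\T$. There are two differences
from the previous section: $S$ need not be a level set of $u$, and the
gradient term gives no control inside $S$.

\subsection{The position of the holes}

\begin{lemma}\label{lem:holes}
For $r\leq\lambda\leq R$,
\begin{equation}\label{eq:holes}
 |S\setminus E_\lambda|\les\sqrt{\lambda^{n-2}\T}.
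\end{equation}
For $r\leq\alpha<\beta\leq\min\{2\alpha,R\}$, the errors \eqref{eq:errors}
satisfy
\begin{equation}\label{eq:errors-T}
 e_G\les\sqrt{\alpha^{n-2}\T},\qquad e_I\les\alpha^{-2}\T .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=|S\setminus E_\lambda|$, so that $\mu\leq|S|\leq\omega_n\lambda^n$.
By \eqref{eq:push}, $\omega_n\sigma^n\geq\omega_n\lambda^n+\mu/2$ on a subset
of $S\setminus E_\lambda$ of measure at least $\mu/2$. On this subset
\[
 \sigma^2-r^2\geq\lambda^2
 \left[\Bigl(1+\frac\mu{2\omega_n\lambda^n}\Bigr)^{2/n}-1\right]
 \ges\lambda^{2-n}\mu .
\]
The second term in \eqref{eq:split-T} now gives
$\T\ges\lambda^{2-n}\mu^2$, which is \eqref{eq:holes}.

The integrand of $e_G$ equals $1$ in $S$. Outside $S$ we use the first term in
\eqref{eq:split-T} and the Cauchy--Schwarz inequality. This gives
\[
 e_G\leq|S\setminus E_\alpha|+\frac n\alpha\sqrt{V\T}
 \les\sqrt{\alpha^{n-2}\T}.
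\]
Finally, $P_{\rho(t)}/w(\rho(t))=m(t)/w(\rho(t))^2\leq n^2m(t)/\alpha^2$ on
the interval defining $e_I$. The third term in \eqref{eq:split-T} then yields
the bound on $e_I$.
\end{proof}

Since $|S\sd E_r|=2|S\setminus E_r|$, estimate \eqref{eq:holes} shows that,
for every $a$,
\begin{equation}\label{eq:S-Er}
 \Bigl(\frac rR\Bigr)^{n+2}\A(S,a)^2
 \les\Bigl(\frac rR\Bigr)^{n+2}\frac{q(r,a)^2}{r^{2n}}+\frac\T{R^{n+2}}.
\end{equation}
The last term is $\les\delta$. Theorem~\ref{thm:torsion} will thus follow once
we find $a$ such that
\begin{equation}\label{eq:goal-T}
 q(r,a)\les r^n\Bigl(\frac Rr\Bigr)^{(n+2)/2}\sqrt\delta,\qquad
 q(R,a)\les R^n\sqrt\delta .
\end{equation}

\subsection{Thick and thin walls}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
\emph{Case 1: $R>2r$.} The layer $[r_{j-1},r_j]$ has volume $V\asymp r_j^n$.
By \eqref{eq:errors-T} and $\T\les\delta R^{n+2}$,
\[
 \eta(r_{j-1},r_j)\leq\eps_j:=C\Bigl(\frac R{r_j}\Bigr)^{(n+2)/2}\sqrt\delta .
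\]
We apply Lemma~\ref{lem:chain}, and this time we take $a=a_N$. The second
bound in \eqref{eq:goal-T} is contained in \eqref{eq:ends}. The first one
reads $q(r,a)\les r^n\eps_1$, and is trivial if $\eps_1>c_0$. If
$\eps_1\leq c_0$, then all $\eps_j\leq c_0$, and
\[
 |a_1-a_N|\les r_1\eps_1\sum_{j=1}^N\Bigl(\frac{r_1}{r_j}\Bigr)^{n/2}
 \les r\eps_1 .
\]
Together with \eqref{eq:balls} and \eqref{eq:ends}, this gives
$q(r,a_N)\les r^n\eps_1$.

\emph{Case 2: $R\leq2r$.} We may assume $\delta\leq1/2$, since otherwise
\eqref{eq:goal-T} is trivial. As $\T\les\delta r^{n+2}$, the bounds
\eqref{eq:errors-T} give
\begin{equation}\label{eq:thin-e}
 e(r,R)\les r^n\sqrt\delta .
\end{equation}
This bound need not be small compared with the volume of the layer. For this
reason we do not use Lemma~\ref{lem:center}, and we look for a good level set
among all the levels of $u$.

By \eqref{eq:coarea}, and since $\nabla u=0$ in $S$,
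\[
 \int_0^\infty m(t)\Bigl(1-\frac{\rho(t)}r\Bigr)_+dt
 \leq\int_{E_r\setminus S}\Bigl(1-\frac\sigma r\Bigr)w(\sigma)|\nabla u|\,dx .
\]
We have $w|\nabla u|\leq\frac32w^2+\frac12(|\nabla u|-w)^2$, and
$(1-\sigma/r)\sigma^2\leq r^2-\sigma^2$ in $E_r$. By \eqref{eq:split-T}, the
right-hand side above is therefore at most $\frac32\T$. Since
$\int mD\,dt\leq\frac12\T$, we obtain
\[
 \int_0^\infty m(t)\left[D(t)+\Bigl(1-\frac{\rho(t)}r\Bigr)_+\right]dt
 \leq2\delta T_0 .
\]
On the other hand, $\int_0^\infty m\,dt=T(G,S)\geq T_0/2$. Hence there is $t$
with $m(t)>0$ and
\[
 D(t)\leq4\delta,\qquad\rho(t)\geq(1-4\delta)r .
\]
By \eqref{eq:FMP}, $q(\rho(t),a)\les r^n\sqrt\delta$ for some $a$. Let
$\lambda=\max\{\rho(t),r\}\in[r,R]$. Then \eqref{eq:q-lip} gives
$q(\lambda,a)\les r^n\sqrt\delta$. Finally we apply \eqref{eq:transfer} on
$[r,\lambda]$ and on $[\lambda,R]$, whenever these are not reduced to a point.
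By \eqref{eq:thin-e} we get $q(r,a)+q(R,a)\les r^n\sqrt\delta$, which proves
\eqref{eq:goal-T}.
\end{proof}

\section{Optimality of the exponents and of the weights}\label{sec:sharp}

We turn one of the two spheres into an ellipsoid, by a volume-preserving
deformation which acts only at the scale of that sphere.

\begin{proposition}\label{prop:sharp}
There is $\eps_0=\eps_0(n)>0$ with the following property. Let $0<r<R$,
$\lambda\in\{r,R\}$ and $0<\eps<\eps_0$. Then there is a volume-preserving
diffeomorphism $\Phi$ of $\R^n$ such that $\A(\Phi(B_\lambda))\ges\eps$ and
\[
 \delta_p\bigl(\Phi(\overline B_r),\Phi(B_R)\bigr)\les\theta(\lambda)\eps^2,
 \qquad
 \delta_T\bigl(\Phi(B_R),\Phi(B_r)\bigr)
 \les\Bigl(\frac\lambda R\Bigr)^{n+2}\eps^2 .
\]
\end{proposition}

\begin{proof}
Fix $\chi\in C_c^\infty((1/2,2))$ equal to $1$ near $1$. Set
$\psi(x)=\chi(|x|)x_1x_2$ and $X=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$.
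The field $X$ is divergence free, and equals $(x_1,-x_2,0,\dots,0)$ near the
unit sphere. Let $F_\eps$ be its flow, and let
$\Phi=\Phi_\eps=\lambda F_\eps(\cdot/\lambda)$. For small $|\eps|$, the map
$F_\eps$ agrees on the unit sphere with
$\operatorname{diag}(e^\eps,e^{-\eps},1,\dots,1)$. So $\Phi(B_\lambda)$ is the
image of $B_\lambda$ under this linear map. The Fraenkel asymmetry of this
ellipsoid is at least $c(n)|\eps|$ for small $|\eps|$; see
\cite[Lemma~5.1]{GNR}.

Let $u_0$ be Lipschitz with compact support, and let
$U=\{\lambda/2<|x|<2\lambda\}$. Consider
\[
 I(\eps)=\int|\nabla(u_0\circ\Phi_\eps^{-1})|^p\,dx
 =\int|(D\Phi_\eps)^{-T}\nabla u_0|^p\,dx .
\]
The function $(A,\nu)\mapsto|A^{-T}\nu|^p$ is smooth for $A$ invertible and
$|\nu|=1$. The matrices $D\Phi_\eps$, their inverses and their
$\eps$-derivatives are bounded independently of $\lambda$, and $\Phi_\eps$ is
the identity outside $U$. Thus $|I''|\les\int_U|\nabla u_0|^p$ for
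$|\eps|\leq1$. If $I$ has a minimum at $0$, it follows that
\begin{equation}\label{eq:taylor}
 I(\eps)-I(0)\les\eps^2\int_U|\nabla u_0|^p\,dx .
\end{equation}

For the capacity, let $u_0$ be the radial function which equals $M$ in $B_r$,
vanishes outside $B_R$, and has $|\nabla u_0|=|x|^{\gamma-1}$ in between.
Truncating and mollifying $u_0\circ\Phi^{-1}/M$, we see that
\[
 0\leq\delta_p\bigl(\Phi(\overline B_r),\Phi(B_R)\bigr)
 \leq\frac{I(\eps)-I(0)}{n\omega_nM}.
\]
This holds for both signs of $\eps$, so \eqref{eq:taylor} applies. Since
$\int_U|\nabla u_0|^p\les\min\{M,\lambda^\gamma\}=\theta(\lambda)M$, the first
bound follows.

For the torsion, take $p=2$ and $u_0=(R^2-\max\{|x|,r\}^2)_+/(2n)$. The
function $u_0\circ\Phi^{-1}$ is admissible in \eqref{eq:def-T} and has the
same integral as $u_0$. Hence
\[
 0\leq\delta_T\bigl(\Phi(B_R),\Phi(B_r)\bigr)\leq\frac{I(\eps)-I(0)}{T_0},
\]
and \eqref{eq:taylor} applies again. We have
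$\int_U|\nabla u_0|^2\les\min\{T_0,\lambda^{n+2}\}$. This is
$\les(\lambda/R)^{n+2}T_0$, because $\lambda\asymp R$ if $R\leq2r$, while
$T_0\asymp R^{n+2}$ if $R>2r$.
\end{proof}

\end{document}
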